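\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}\newcommand{\T}{\mathbb T}
\newcommand{\e}[1]{\mathrm e\!\left(#1\right)}
\newcommand{\de}{\,\mathrm d}
\newcommand{\di}[1]{\langle #1\rangle}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\K}{\mathcal K}
\newcommand{\va}{{\boldsymbol\alpha}}\newcommand{\vb}{{\boldsymbol\beta}}
\newcommand{\vx}{{\boldsymbol\xi}}\newcommand{\vo}{{\boldsymbol\omega}}
\newcommand{\vsig}{{\boldsymbol\sigma}}\newcommand{\vl}{{\boldsymbol\ell}}
\newcommand{\vn}{{\boldsymbol n}}\newcommand{\vm}{{\boldsymbol m}}
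\newcommand{\vj}{{\boldsymbol j}}\newcommand{\vp}{{\boldsymbol p}}
\newcommand{\vr}{{\boldsymbol r}}\newcommand{\vs}{{\boldsymbol s}}
\newcommand{\vu}{{\boldsymbol u}}\newcommand{\vv}{{\boldsymbol v}}
\newcommand{\vw}{{\boldsymbol w}}\newcommand{\vz}{{\boldsymbol z}}
\newcommand{\sma}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Optimal Bounds for Smooth and Sharp Theta Sums\\ with Real Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In every dimension $k$, and for every regular cut-off $f$ with non-zero integral, we determine all pairs $(\va,\vb)\in\R^k\times\R^k$ for which
\[
\Big|\sum_{\vn\in\Z^k}f\!\left(\tfrac1N\vn\right)\exp\{2\pi i((\tfrac12\|\vn\|^2+\vb\cdot\vn)x+\va\cdot\vn)\}\Big|\le CN^{k/2}
\]
uniformly in $x$ and $N$. We also find the optimal dependence of $C$ on the pair. The same condition and the same constant govern the sharp cut-off $\|\vn+\vb\|\le N$, with no logarithmic loss. For the cube we find a different necessary and sufficient condition. The key step for the ball is a power saving for twisted averages of the theta function along horocycle lifts, which needs no Diophantine assumption.
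\end{abstract}

\tableofcontents

\section{Introduction}
Write $\e z:=e^{2\pi iz}$. For $x\in\R$ and $\va,\vb\in\R^k$ put
$E(\vn):=\e{(\tfrac12\|\vn\|^2+\vb\cdot\vn)x+\va\cdot\vn}$.
We study the \emph{generalised theta sum} with cut-off $f$ and the \emph{theta sum over a ball},
\[
S_N^f(x;\va,\vb):=\sum_{\vn\in\Z^k}f\!\left(\tfrac1N\vn\right)E(\vn),\qquad
B_N(x;\va,\vb):=\sum_{\|\vn+\vb\|\le N}E(\vn).
\]
In the first sum $N\in\N$, and in the second $N\ge1$ is real.

Let $\vs=(\frac12,\dots,\frac12)\in\R^k$. We call $(\va,\vb)$ \emph{cuspidal} if the group
\[
\{(\vv\cdot\va,\ \vv\cdot\vb,\ \vv\cdot\vs):\vv\in\Z^k\}\subset\R^3/\Z^3
\]
satisfies at least one of the following conditions:
\begin{itemize}
\item[(I)] it contains $(\frac12,\frac12,\frac12)$;
\item[(II)] it contains both $(\frac1p,0,0)$ and $(0,\frac1p,0)$ for some prime $p$.
\end{itemize}
Let $\di{\cdot}$ denote the Euclidean distance to the nearest integer point, in any dimension. For coprime integers $c,d$ set $\vo(c,d):=c\va-d\vb+cd\,\vs\in\T^k=\R^k/\Z^k$, and let
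\[
\rho=\rho(\va,\vb):=\inf_{\gcd(c,d)=1}\di{\vo(c,d)}.
\]
The classes $\mathcal S_\eta(\R^k)$, $\eta>k$, of \emph{regular} cut-offs and their norms $\kappa_\eta$ are recalled in Section \ref{sec:prelim}. They contain the Schwartz functions.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\va,\vb\in\R^k$, and let $f\in\mathcal S_\eta(\R^k)$ with $\eta>k$ and $\int f\ne0$. The following are equivalent:
\begin{itemize}
\item[(i)] $(\va,\vb)$ is cuspidal;
\item[(ii)] $\rho(\va,\vb)>0$;
\item[(iii)] $\sup_{x,N}N^{-k/2}|S_N^f(x;\va,\vb)|<\infty$;
\item[(iv)] $\sup_{x,N}N^{-k/2}|B_N(x;\va,\vb)|<\infty$.
\end{itemize}
When they hold we have, for all $x$ and $N$,
\begin{align}
|S_N^f(x;\va,\vb)|&\ll_{k,\eta}\kappa_\eta(f)\,(1+\|\vb\|/N)^\eta\,(N/\rho)^{k/2},\label{eq:smooth}\\
|B_N(x;\va,\vb)|&\ll_k(N/\rho)^{k/2}.\label{eq:ball}
\end{align}
The dependence on $\rho$ is optimal for every pair with $\rho$ small: if $\rho<\rho_0(f)$, then
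\begin{equation}\label{eq:lower}
\limsup_{N\to\infty}\ \sup_xN^{-k/2}|S_N^f(x;\va,\vb)|\gg_f\rho^{-k/2},
\end{equation}
and the same holds for $B_N$ with constants depending only on $k$.
\end{theorem}

Subscripts on Vinogradov's symbols list the parameters on which the implied constants depend. For a cube the answer is different once $k\ge3$. If $I\subset\{1,\dots,k\}$, let $(\va_I,\vb_I)$ be the pair formed by the coordinates in $I$, and put $\rho_*:=\min_{|I|>k/2}\rho(\va_I,\vb_I)$.

\begin{theorem}\label{thm:cube}
Let $f$ be the indicator of $(0,1]^k$. Then $\sup_{x,N}N^{-k/2}|S_N^f(x;\va,\vb)|<\infty$ if and only if $(\va_I,\vb_I)$ is cuspidal for every $I$ with $|I|>k/2$. In this case the sum of $E(\vn)$ over any product of intervals contained in $[-N,N]^k$ is
$\ll_k((N+\|\vb\|)/\rho_*)^{k/2}$.
\end{theorem}

For $k=1$ this concerns the classical sum $S_N(x;\alpha,\beta):=\sum_{n=1}^NE(n)$.

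\begin{cor}\label{cor:one}
We have $\sup_{x,N}N^{-1/2}|S_N(x;\alpha,\beta)|<\infty$ if and only if $(\alpha,\beta)=(\frac a{2m},\frac b{2m})$ with $a,b,m$ odd, $m\geq1$ and $\gcd(a,b,m)=1$. For these pairs, with absolute constants,
\[
|S_N(x;\alpha,\beta)|\ll\sqrt{m(N+|\beta|)},\qquad
\limsup_{N\to\infty}\ \sup_xN^{-1/2}|S_N(x;\alpha,\beta)|\asymp\sqrt m .
\]
\end{cor}

\begin{remark}
The closest earlier work is by Cellarosi and Osman \cite{CO}, who extended an example of Marklof. They show that (ii) implies (iii), with a constant of order $\rho^{-\eta}$. Their main theorem verifies (ii) when one coordinate $(\alpha_i,\beta_i)$ is as in Corollary \ref{cor:one}. This is condition (I) with $\vv$ on a coordinate axis. For $k=1$ they observe that necessity follows from the tail estimates of \cite{CM,CO2}, and they prove $|S_N|\ll N^{1/2+\varepsilon}$.

Many cuspidal pairs are not of that form. One is $\va=(\frac13,0)$, $\vb=(0,\frac13)$. Others are given by $\alpha_1+2\alpha_2=\beta_1+2\beta_2=\frac12$, where all four numbers may be irrational.
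\end{remark}

\begin{remark}
The bound \eqref{eq:smooth} does not use $\int f\neq0$. Some such hypothesis is needed for the converse, since $S_N^f(x;\mathbf 0,\mathbf 0)=0$ for odd $f$. The centre of the ball also matters. The pair $(\vs,\vs)$ is cuspidal, but at $x=0$ the sum over $\|\vn\|\le N$ equals $\sum_{\|\vn\|\le N}(-1)^{\|\vn\|^2}$. This has infinitely many jumps of size $\gg N^{k-2}$, so it is not $O(N^{k/2})$ when $k\ge5$.
\end{remark}

Bounds for quadratic Weyl sums go back to Hardy and Littlewood \cite{HL} and to Fiedler, Jurkat and K\"orner \cite{FJK}. For almost every quadratic form in several variables, see Marklof and Welsh \cite{MW}. Lu and Osman \cite{LO} showed that for $k>1$ no pair gives a uniform bound if $x\|\vn\|^2$ is replaced by an arbitrary quadratic form.

For rational cuspidal pairs, $B_N$ is a partial sum of the Fourier series of a cusp form of weight $k/2$. For cusp forms on $\SL(2,\Z)$, Wilton \cite{W} bounded such sums with the loss of a logarithm. Jutila \cite{J} removed the logarithm, and J\"a\"asaari and Vesalainen \cite{JV} did so for Maass forms. Thus \eqref{eq:ball} is an analogue of Jutila's theorem. For irrational pairs, however, there is no underlying modular form, and the frequencies $\|\vn+\vb\|^2$ need not be separated.

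As in \cite{CO}, we follow Marklof \cite{M} and regard theta sums as values of an automorphic function along horocycle lifts. Section \ref{sec:prelim} recalls this function. Section \ref{sec:smooth} proves the equivalence of (i)--(iii) by computing an orbit closure. Section \ref{sec:twist} bounds twisted horocycle averages, and Section \ref{sec:ball} deduces \eqref{eq:ball}. Section \ref{sec:cube} applies the classification to prove Theorem \ref{thm:cube} and Corollary \ref{cor:one}; it is independent of Sections \ref{sec:twist} and \ref{sec:ball}.

\section{Preliminaries on the Jacobi Theta Function}\label{sec:prelim}
The facts in this section are standard; see \cite[Sections 3--4]{M} and \cite[Sections 2--3]{CO}.

\subsection{The Schr\"odinger-Weil Representation}
For $\vx=(\vx_1,\vx_2)\in\R^{2k}$ let $[W(\vx)f](\vw):=\e{\vx_1\cdot\vw}f(\vw-\vx_2)$. The group $\SL(2,\R)$ acts on $\R^{2k}$ by $\sma abcd\vx=(a\vx_1+b\vx_2,c\vx_1+d\vx_2)$. Write $g=n_xa_yk_\phi$, where $n_x=\sma1x01$, $a_y=\sma{y^{1/2}}00{y^{-1/2}}$ and $k_\phi$ is the rotation by $\phi\in[0,2\pi)$. Define
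\[
[R(g)f](\vw):=y^{k/4}\,\e{\tfrac12\|\vw\|^2x}f_\phi(y^{1/2}\vw),
\]
where $f_0(\vw)=f(\vw)$, $f_\pi(\vw)=f(-\vw)$, and otherwise
\[
f_\phi(\vw)=|\sin\phi|^{-k/2}\int_{\R^k}\e{\frac{\frac12(\|\vw\|^2+\|\vv\|^2)\cos\phi-\vw\cdot\vv}{\sin\phi}}f(\vv)\de\vv .
\]
In particular $f_{\pi/2}=\hat f$. Up to constants of modulus one we have $R(g)R(g')=R(gg')$, $W(\vx)W(\vx')=W(\vx+\vx')$ and $R(g)W(\vx)=W(g\vx)R(g)$.

\subsection{Regular Cut-offs and Invariance}
Put $\kappa_\eta(f):=\sup_{\vw,\phi}(1+\|\vw\|^2)^{\eta/2}|f_\phi(\vw)|$. For $\eta>k$, let $\mathcal S_\eta(\R^k)$ consist of the continuous $f$ with $\kappa_\eta(f)<\infty$. The norm $\kappa_\eta$ is continuous on the Schwartz space. The commutation relation gives $\kappa_\eta(W(\vx)f)\le(1+\|\vx\|)^\eta\kappa_\eta(f)$. The theta function is
\[
\Theta_f(g;\vx):=\sum_{\vn\in\Z^k}[W(\vx)R(g)f](\vn).
\]
It is linear in $f$, and for Schwartz $f$
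\begin{equation}\label{eq:right}
|\Theta_f(gg';\vx)|=|\Theta_{R(g')f}(g;\vx)|,\qquad|\Theta_f(g;\vx+g\vp)|=|\Theta_{W(\vp)f}(g;\vx)|.
\end{equation}
Let $\Gamma=\SL(2,\Z)$, $\vsig=(\vs,\vs)$ and $\gamma*\vx:=\gamma(\vx+\vsig)-\vsig$. The Jacobi transformation formulas can be written as follows.

\begin{theorem}[\cite{M}; see {\cite[Section 3.3]{CO}}]\label{thm:inv}
If $f$ is regular, $\gamma\in\Gamma$ and $\vm\in\Z^{2k}$, then
$|\Theta_f(\gamma g;\gamma*\vx+\vm)|=|\Theta_f(g;\vx)|$.
\end{theorem}

Let $G(\vw):=e^{-\pi\|\vw\|^2}$ and $\vartheta(z;\vx):=\sum_\vn\e{\frac12\|\vn-\vx_2\|^2z+\vn\cdot\vx_1}$ for $\operatorname{Im}z>0$. Each $G_\phi$ is a unimodular multiple of $G$, so $|\Theta_G(n_xa_yk_\phi;\vx)|=y^{k/4}|\vartheta(x+iy;\vx)|$. Holomorphic functions of equal modulus differ by a constant factor. Hence, for $\gamma=\sma abcd\in\Gamma$,
\begin{equation}\label{eq:hol}
\vartheta(z;\vx)=\epsilon\,(cz+d)^{-k/2}\,\vartheta(\gamma z;\gamma*\vx),
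\end{equation}
where $|\epsilon|=1$ and $\epsilon$ does not depend on $z$.

\section{Uniform Bounds for Regular Cut-offs}\label{sec:smooth}
From now on all implied constants may depend on $k$.

\subsection{Upper Bounds}
For $\rho>0$ let $\K_\rho$ be the set of $\vx$ such that $\di{(\gamma*\vx)_2}\ge\rho$ for all $\gamma\in\Gamma$. This set is $\Gamma$-invariant, and it is empty unless $\rho\le\sqrt k/2$. For coprime $c,d$ we have $cd\equiv c+d+1\pmod2$. Therefore
\begin{equation}\label{eq:pi}
\vo(c,d)=\Pi(c,d)+\vs,\qquad\text{where }\ \Pi(c,d):=c(\va+\vs)-d(\vb+\vs)\in\T^k.
\end{equation}
This is the second component of $\sma abcd*(\va,-\vb)$, so $(\va,-\vb)\in\K_\rho$ whenever $\rho=\rho(\va,\vb)>0$. Define the height
\[
Y(g):=\max_{\gamma\in\Gamma}\operatorname{Im}(\gamma gi)=\max_{0\ne v\in\Z^2g}\|v\|^{-2}\ge\tfrac{\sqrt3}2 .
\]

\begin{lemma}\label{lem:size}
Let $\vx\in\K_\rho$, $f\in\mathcal S_\eta(\R^k)$ and $Y=Y(g)$. Then
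\[
|\Theta_f(g;\vx)|\ll_\eta\kappa_\eta(f)\,Y^{k/4}(1+\rho^2Y)^{-\eta/2}\le\kappa_\eta(f)\,\rho^{-k/2}.
\]
\end{lemma}
\begin{proof}
By Theorem \ref{thm:inv} we may take $g=n_xa_Yk_\phi$. Then
\[
|\Theta_f(g;\vx)|\le\kappa_\eta(f)\,Y^{k/4}\sum_\vn(1+Y\|\vn-\vx_2\|^2)^{-\eta/2}.
\]
There are $O(1)$ terms with $\|\vn-\vx_2\|\le1$, each at most $(1+\rho^2Y)^{-\eta/2}$. The others add up to $O_\eta(Y^{-\eta/2})$, and $Y\gg1+\rho^2Y$.
\end{proof}

With $F=f(\cdot-\vb/N)$ we have $N^{-k/2}|S_N^f(x;\va,\vb)|=|\Theta_F(n_xa_{N^{-2}};(\va,-\vb))|$. Thus Lemma \ref{lem:size} proves \eqref{eq:smooth}.

\subsection{Closures of $\Gamma$-Orbits}
Let $\Omega\subset\T^k$ be the closure of $\{\vo(c,d):\gcd(c,d)=1\}$. Then $\rho=0$ exactly when $\mathbf0\in\Omega$.

\begin{prop}\label{prop:class}
We have $\rho(\va,\vb)>0$ if and only if $(\va,\vb)$ is cuspidal.
\end{prop}
\begin{proof}
If $\vv$ realises (I), then $\vv\cdot\vo(c,d)\equiv\frac12(c-d+cd)\equiv\frac12\pmod 1$, so $\rho\ge1/(2\|\vv\|)$. If $\vu,\vv$ realise (II), then $\vu\cdot\vo(c,d)\equiv c/p$ and $\vv\cdot\vo(c,d)\equiv-d/p$. These are not both integers, so $\rho\ge1/(p\max\{\|\vu\|,\|\vv\|\})$.

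Now suppose that the pair is not cuspidal. Let $\mathcal A$ be the closure of $\Pi(\Z^2)$, let $\mathcal A^0$ be its identity component, and let $n=[\mathcal A:\mathcal A^0]$. A character $\vv\in\Z^k$ which is trivial on $\mathcal A$ has $\vv\cdot\va\equiv\vv\cdot\vb\equiv\vv\cdot\vs$. Since (I) fails, this common value is $0$. By duality, $\vs\in\mathcal A$. Hence $\Pi^{-1}(\vs+\mathcal A^0)$ is a coset $r_0+\mathcal L$ of $\mathcal L:=\Pi^{-1}(\mathcal A^0)$.

We claim that $r_0+\mathcal L\not\subset p\Z^2$ for every prime $p$. Otherwise $\mathcal L\subset p\Z^2$ and $r_0\in p\Z^2$. Then $(c,d)\mapsto c/p$ and $(c,d)\mapsto-d/p$ define characters of $\Z^2/\mathcal L\cong\mathcal A/\mathcal A^0$ which vanish at $\vs$. They extend to characters $\vu,\vv$ of $\T^k$, and these realise (II), a contradiction. By the claim and the Chinese remainder theorem, we may choose $r_0$ outside $p\Z^2$ for all $p\mid n$.

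Let $U$ be an open neighbourhood of $\vs$, and let $u>0$ be its normalised Haar measure in $\vs+\mathcal A^0$. If $n\mid q$, then $\Pi(q\Z^2)$ is dense in $q\mathcal A=\mathcal A^0$. By Weyl's criterion, the image under $\Pi$ of each class modulo $q$ inside $r_0+n\Z^2$ equidistributes in $\vs+\mathcal A^0$. Consider the pairs $(c,d)\in\N^2$ which are congruent to $r_0$ modulo $n$, have no common prime factor $p\le z$, and satisfy $\Pi(c,d)\in U$. Their lower density is at least $un^{-2}\prod_p(1-p^{-2})$, for every $z$. The pairs with a common prime factor $p>z$ have upper density $O(1/z)$. So some coprime pair has $\Pi(c,d)\in U$, and \eqref{eq:pi} gives $\mathbf0\in\Omega$.
\end{proof}

\begin{lemma}\label{lem:rec}
Let $U\subset\T^k$ be an open set meeting $\Omega$. There are integers $a\ge1$ and $b$ such that $\vo(c,d)\in U$ for some solutions of $ad-bc=1$ with $c$ arbitrarily large.
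\end{lemma}
\begin{proof}
Let $\vo(c_0,d_0)\in U$ and $ad_0-bc_0=1$. The point $\vo(c_0+ta,d_0+tb)=\vo(c_0,d_0)+t\,\Pi(a,b)$ returns to $U$ for arbitrarily large $t\in\N$. One use of this fact lets us assume $c_0\ne0$. We can then choose $a\ge1$ and use it again.
\end{proof}

\subsection{Lower Bounds}
\begin{lemma}\label{lem:gauss}
Let $x=-d/c$ in lowest terms, $c\ge1$, and let $\vo\in\R^k$ represent $\vo(c,d)$. Then
\[
E(\vn)=c^{-k/2}\sum_{\vj\bmod c}\epsilon_\vj\,\e{(\vj+\vo)\cdot\vn/c},\qquad|\epsilon_\vj|=1 .
\]
\end{lemma}
\begin{proof}
The function $p(\vn)=E(\vn)\e{-(\vj+\vo)\cdot\vn/c}$ is $c\Z^k$-periodic and satisfies $p(\vn+\vm)\overline{p(\vn)}=p(\vm)\e{-d\,\vm\cdot\vn/c}$. Summing over $\vn$ and $\vm$ gives $|\sum_{\vn\bmod c}p(\vn)|^2=c^k$. Now apply finite Fourier inversion.
\end{proof}

\begin{prop}\label{prop:lower}
The lower bounds in Theorem \ref{thm:main} hold. If $\rho=0$, both upper limits are infinite.
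\end{prop}
\begin{proof}
Choose $\varepsilon>0$ with $|\hat f(\vw)|\ge\frac12|\hat f(\mathbf0)|$ for $\|\vw\|\le\varepsilon$. Let $\rho<r<\rho_0$, where $\rho_0\le\varepsilon$. By Lemma \ref{lem:rec} there are coprime $c,d$, with $c$ arbitrarily large, such that the shortest representative $\vo$ of $\vo(c,d)$ has $\|\vo\|<r$. Take $L=\lfloor\varepsilon/r\rfloor$, $N=Lc$ and $x=-d/c$. For any translate $F$ of $f$, Lemma \ref{lem:gauss} and Poisson summation give
\[
N^{-k/2}|S_N^F|=L^{k/2}\Big|\sum_{\vj\in\Z^k}\epsilon_\vj\hat F(-L(\vj+\vo))\Big|\ge L^{k/2}\left(\tfrac12|\hat f(\mathbf0)|-O_f(L^{-\eta})\right).
\]
Here we used $|\hat F|=|\hat f|$ and $\|\vj+\vo\|\ge\frac12\|\vj\|$. If $\rho_0$ is small, the right side is $\gg_fr^{-k/2}$. Letting $r\to\rho$ proves \eqref{eq:lower}. The assertion for $B_N$ follows from the case $F=G(\cdot+\vb/N)$, for which $S_N^F=\int_0^\infty B_{tN}\,2\pi te^{-\pi t^2}\de t$. The radii $tN$ below any fixed bound contribute $O(1)$ to this integral.
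\end{proof}

\section{Twisted Averages along Horocycle Lifts}\label{sec:twist}
In this section $\vx\in\K_\rho$, $D:=\rho^{-k-1}\gg1$ and $\kappa:=\kappa_{k+1}$. Lemma \ref{lem:size} gives
\begin{equation}\label{eq:decay}
|\Theta_f(g;\vx)|\ll D\,\kappa(f)\,Y(g)^{-1/2}.
\end{equation}
Fix an even function $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

\begin{prop}\label{prop:twist}
There is $\delta=\delta(k)\in(0,1)$ such that, if $L\ge1$ and $g_0\in\SL(2,\R)$ has $\|g_0\|\le L^\delta$, then
\[
\frac1L\int_0^L\Theta_{R(n_t)G}(g_0a_{1/L};\vx)\,\e{-t}\de t\ll DL^{-\delta}.
\]
\end{prop}

We first pass to a mean square, as in Venkatesh \cite{V}. The horocycle lift need not equidistribute, so we do not evaluate this mean square. We show instead that it hardly changes under small dilations, while the dilates of a thin shell are almost orthogonal. The Fourier expansion in $\vx$ is borrowed from Str\"ombergsson and Vishe \cite{SV}. The circle method has been applied to such sums over $\Gamma$ by S\"odergren and Str\"ombergsson \cite{SS}. Lemma \ref{lem:gap} is in the spirit of the factorisation theorem of Green and Tao \cite{GT}.

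\subsection{Two Arithmetic Lemmas}
We identify $2\times2$ matrices with vectors in $\R^4$.

\begin{lemma}\label{lem:count}
Let $B\ge1$. Let $F\in C^\infty(\R^4)$ be supported in $\|y\|\le B$, with all derivatives of order at most $10$ bounded by $B$. Let $2\le Q\le Z^{1/3}$ and $M\in\R^4$. Suppose that, for each integer $1\le q\le Q$, either $\di{qM}=0$ or $\di{qM}\ge Q^3/Z$. Then
\[
Z^{-2}\sum_{\gamma\in\Gamma}F(\gamma/Z)\,\e{M\cdot\gamma}=\mathcal M(F,M,Q)+O(B^{O(1)}Q^{-1/3}),
\]
where $\mathcal M(F,M,Q)$ does not depend on $Z$.
\end{lemma}
\begin{proof}
Put $J(\tau,U)=\int F(y)\e{\tau\det y+U\cdot y}\de y$. The Fourier transform of $\e{\tau\det y}$ has modulus $\tau^{-2}$, so $|J|\le\min\{\|F\|_1,\tau^{-2}\|\hat F\|_1\}$. We apply this both directly and after five integrations by parts of $\e{U\cdot y}$. The result is
\begin{equation}\label{eq:J}
J(\tau,U)\ll B^{O(1)}(1+|\tau|)^{-2}\Big(1+\frac{\|U\|}{1+|\tau|}\Big)^{-5}.
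\end{equation}
Detect $\det\gamma=1$ by Kloosterman's circle method \cite[Chapter 20]{IK}, using the Farey dissection of order $\lfloor Z\rfloor$. On the arc around $a/q$ write the variable as $a/q+\tau/Z^2$, so that $|\tau|\le Z/q$. For fixed $q$ and $\tau$, the reduced residues $a$ that occur are those whose inverse $\bar a$ lies in a certain interval modulo $q$. All of them occur if $|\tau|\le Z/(2q)$. For $m\in\Z^4$,
\[
\sum_{r\in(\Z/q\Z)^4}\e{(a\det r+m\cdot r)/q}=q^2\,\e{-\bar a\det m/q}.
\]
By Poisson summation, the quantity to be evaluated is therefore
\[
\sum_{q\le Z}q^{-2}\int_{|\tau|\le Z/q}\e{-\frac\tau{Z^2}}\sum_{m\in\Z^4}J\Big(\tau,Z\Big(M-\frac mq\Big)\Big)\sum_a\e{-\frac{a+\bar a\det m}q}\de\tau .
\]
Completion and Weil's bound for Kloosterman sums show that the sum over $a$ is $O(q^{2/3})$, uniformly in $m$ and $\tau$. By \eqref{eq:J}, the sum of $|J|$ over $m$ is $\ll B^{O(1)}(1+|\tau|)^{-2}$. So the ranges $q>Q$ and $|\tau|>Q$ contribute $O(B^{O(1)}Q^{-1/3})$.

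In the remaining range the sum over $a$ is complete, and $\e{-\tau/Z^2}=1+O(Q^{-5})$. The points $Z(M-m/q)$ with $m\ne qM$ are $Q^2$-separated and have norm at least $Q^2$. By \eqref{eq:J} they contribute $O(B^{O(1)}Q^{-5})$. The terms with $m=qM$, with $\e{-\tau/Z^2}$ replaced by $1$, do not depend on $Z$.
\end{proof}

For $\vv\in\Z^k$ and $\vz\in\R^{2k}$ write $\vv\cdot\vz:=(\vv\cdot\vz_1,\vv\cdot\vz_2)\in\R^2$.

\begin{lemma}\label{lem:gap}
Let $C\ge1$. There is $\varepsilon=\varepsilon(C,k)>0$ with the following property. For all $Z\ge Z_0(C,k)$ and $\vz\in\R^{2k}$ there are $h\in[Z^\varepsilon,Z^{1/C}]$ and $\vz^*\in\R^{2k}$ such that $\|\vz-\vz^*\|\le h^{1/10}/Z$, and every $\vv\in\Z^k$ with $\|\vv\|\le h^C$ satisfies
\[
\di{\vv\cdot\vz^*}=0\qquad\text{or}\qquad\di{\vv\cdot\vz^*}\ge h^C/Z .
\]
\end{lemma}
\begin{proof}
Let $A=20(k+2)C$, $\varepsilon=A^{-k-1}$ and $h_i=Z^{\varepsilon A^i}$ for $0\le i\le k$. Assume $h_0\ge2$. At stage $i$ we have a point $\vz^*$ within $h_i^{1/10}/Z$ of $\vz$, and independent $\vv_1,\dots,\vv_i\in\Z^k$ of norm at most $h_i^C$ with $\vv_l\cdot\vz^*\in\Z^2$. At stage $0$ we take $\vz^*=\vz$.

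Suppose that the conclusion fails for $h=h_i$ and some $\vv$. Then $\vv$ is not in the span of the $\vv_l$. For otherwise Cramer's rule would give $\vv\cdot\vz^*$ a denominator at most $h_i^{kC}$, whereas $0<\di{\vv\cdot\vz^*}<h_i^C/Z<h_i^{-kC}$. Since Gram determinants are integers, the component of $\vv$ orthogonal to the span has norm at least $h_i^{-kC}$. We move $\vz_1^*$ and $\vz_2^*$ along this component to make $\vv\cdot\vz^*$ integral. This preserves the earlier relations and changes $\vz^*$ by at most $h_i^{(k+1)C}/Z$. As $h_i^{1/10}+h_i^{(k+1)C}\le h_{i+1}^{1/10}$, we reach stage $i+1$. The process stops by stage $k$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:twist}}
Let $Z=\sqrt L$, which by \eqref{eq:decay} we may assume large. Apply Lemma \ref{lem:gap} to $\vz=\vx+\vsig$, with a constant $C=C(k)$ to be fixed in Step 3. The exponents hidden in $h^{O(1)}$ will not depend on $C$. Write
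\[
\vx+\vsig=\vz^*+\vr/Z,\qquad\|\vr\|\le h^{1/10}.
\]
Take $\delta=\varepsilon/20$, so that $\|g_0\|\le h^{1/10}$. Put $\nu=\frac12\|\vw\|^2$ and $G_h:=\chi(2h(\nu-1))\,G$.

\medskip\noindent\emph{Step 1: reduction to a mean square.}
For $m\in C_c^\infty(\R)$ and Schwartz $f$ we have $m(\nu)f=\int\hat m(t)R(n_t)f\de t$. By \eqref{eq:right} and \eqref{eq:decay},
\begin{equation}\label{eq:mult}
|\Theta_{m(\nu)f}(g;\vx)|\ll D\kappa(f)\|\hat m\|_1\ll D\kappa(f)\,\|m\|_2^{1/2}\|m'\|_2^{1/2}.
\end{equation}
In particular $G_h=\int\frac1{2h}\hat\chi(\frac t{2h})\e{-t}R(n_t)G\de t$. The kernel $\frac1{2h}\hat\chi(\frac t{2h})$ has integral $1$ and first absolute moment $O(h)$. Hence replacing $G$ by $G_h$ changes the average in the proposition by $O(Dh/L)$. Since $a_{1/L}n_t=n_{t/L}a_{1/L}$, it suffices by Cauchy--Schwarz to prove
\begin{equation}\label{eq:ms}
\int_0^1|\Theta_{G_h}(g_0n_ua_{1/L};\vx)|^2\de u\ll D^2h^{-1/2}.
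\end{equation}

\noindent\emph{Step 2: dilates of the shell.}
Let $y_j=1+8j/h\in[1,2]$ for integers $0\le j\le h^{1/2}$. Then $R(a_{y_j})G_h=m_j(\nu)G$, where $m_j\ll1$, $m_j'\ll h$, and $m_j$ is supported in $|y_j\nu-1|<1/h$. These supports are disjoint. Apply \eqref{eq:mult} to $m=\sum c_jm_j$ with $\sum|c_j|^2=1$, for which $\|m\|_2\ll h^{-1/2}$ and $\|m'\|_2\ll h^{1/2}$. By duality,
\begin{equation}\label{eq:orth}
\sum_j|\Theta_{G_h}(ga_{y_j};\vx)|^2\ll D^2\qquad\text{for every }g .
\end{equation}

\noindent\emph{Step 3: comparison of scales.}
As $\kappa(G_h)\ll h^{O(1)}$, \eqref{eq:decay} provides $C_0=C_0(k)$ such that $|\Theta_{G_h}(g;\vx)|\ll D/h$ when $Y(g)>h^{C_0}$. Put
\[
\chi_0(n_xa_yk_\phi):=\chi(x)\,\chi(\tfrac1{2y})\,\chi(y/h^{C_0}),\qquad\chi_1(g):=\sum_{\gamma\in\Gamma}\chi_0(\gamma g).
\]
The function $\chi_0$ is supported in a fixed Siegel set, so the last sum has $O(1)$ non-zero terms. Also $\chi_1(g)\ge1$ when $Y(g)\le h^{C_0}$. Set $Z_j=Zy_j^{-1/2}$, $g_{j,u}=g_0n_ua_{y_j/L}$, $\vx^{(j)}=\vz^*-\vsig+\vr/Z_j$, and
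\[
H_j:=\int\chi(u)\,\chi_1(g_{j,u})\,|\Theta_{G_h}(g_{j,u};\vx^{(j)})|^2\de u .
\]
As $\vx^{(0)}=\vx$, the left side of \eqref{eq:ms} is at most $H_0+O(D^2h^{-2})$. We claim that
\begin{equation}\label{eq:scale}
H_j=H_0+O(1/h).
\end{equation}

Let $\Psi(g;\vz):=\chi_0(g)|\Theta_{G_h}(g;\vz-\vsig)|^2$, a smooth function on $\SL(2,\R)\times\T^{2k}$. It is supported in $\|g\|\le h^{O(1)}$, and its derivatives of any fixed order are $\ll h^{O(1)}$. Indeed, by \eqref{eq:right}, differentiation along a one-parameter subgroup applies to $G_h$ a differential operator with polynomial coefficients. Moreover $|\Theta_f|\ll\kappa(f)y^{k/4}$ for $y\ge\frac14$, at every point of the torus. Theorem \ref{thm:inv} gives
\[
H_j=\sum_{\gamma\in\Gamma}\int\chi(u)\,\Psi(\gamma g_{j,u};\gamma\vz^*+\gamma\vr/Z_j)\de u .
\]
Expand $\Psi(g;\vz)=\sum_{\vl\in\Z^{2k}}\Psi_\vl(g)\e{\vl\cdot\vz}$. Keeping only $\|\vl\|\le h^{C_1}$, for a suitable $C_1=C_1(k)$, changes $H_j$ by $O(1/h)$. For $\vl=(\vl_1,\vl_2)$ we have $\vl\cdot\gamma\vz^*=M_\vl\cdot\gamma$, where $M_\vl$ has rows $\vl_1\cdot\vz^*$ and $\vl_2\cdot\vz^*$.

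For a matrix $y$, let $p,q$ be the columns of $yg_0$. Put $u_0=-p\cdot q/\|p\|^2$, and let $p^*$ be the vector orthogonal to $p$ with $\det(p\,|\,p^*)=1$. If $y=\gamma/Z_j$, then $q=-u_0p+Z_j^{-2}p^*$, and so
\[
\gamma g_{j,u}=(p\,|\,p^*+tp),\qquad\text{where }u=u_0+t/Z_j^2 .
\]
On the support of the integrand we have $\|p\|^{\pm1},|t|\le h^{O(1)}$. Thus only $\gamma$ with $\|\gamma\|\le h^{O(1)}Z$ matter, and there are $\ll h^{O(1)}Z^2$ of these. We change variable to $t$ and replace $\chi(u)$ by $\chi(u_0)$. This gives
\[
H_j=\sum_{\|\vl\|\le h^{C_1}}Z_j^{-2}\sum_{\gamma\in\Gamma}F_\vl(\gamma/Z_j)\,\e{M_\vl\cdot\gamma}+O(h^{-1}+h^{O(1)}Z^{-2}),
\]
where
\[
F_\vl(y):=\chi(\det y)\,\chi(u_0)\,\e{\vl\cdot y\vr}\int\Psi_\vl(p\,|\,p^*+tp)\de t .
\]
The function $F_\vl$ does not depend on $j$, and it satisfies the hypotheses of Lemma \ref{lem:count} with $B=h^{O(1)}$.

Take $Q=h^{C_2}$, with $C_2=C_2(k)$ so large that the error terms of that lemma, summed over $\vl$, are $O(1/h)$. Then fix $C\ge C_1+3C_2+1$ so large that all terms $h^{O(1)}Z^{-2}$ in this proof are $O(1/h)$. Lemma \ref{lem:gap}, applied to the vectors $q\vl_1$ and $q\vl_2$, shows that for $q\le Q$ either $\di{qM_\vl}=0$ or $\di{qM_\vl}\ge h^C/Z\ge Q^3/Z_j$. Also $Q^3\le Z_j$. So Lemma \ref{lem:count} applies with each $Z_j$ and yields the same main term. This proves \eqref{eq:scale}.

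\medskip\noindent\emph{Step 4: return to $\vx$.}
We have $\|\vx^{(j)}-\vx\|\ll h^{-2/5}/Z$. For $|u|\le2$, the vector $\vp=g_{j,u}^{-1}(\vx^{(j)}-\vx)$ therefore satisfies $\|\vp_1\|\ll h^{-3/10}$ and $\|\vp_2\|\ll Z^{-2}$. Write
\[
W(\vp)G_h-G_h=\chi(2h(\nu-1))\,(\e{\vp_1\cdot\vw}-1)\,G+\e{\vp_1\cdot\vw}\big(G_h(\cdot-\vp_2)-G_h\big).
\]
To the first term we apply \eqref{eq:mult}, noting that $\kappa((\e{\vp_1\cdot\vw}-1)G)\ll\|\vp_1\|$. The second term has $\kappa$-norm $\ll h^{O(1)}Z^{-2}$. By \eqref{eq:right},
\[
|\Theta_{G_h}(g_{j,u};\vx^{(j)})|\le|\Theta_{G_h}(g_{0,u}a_{y_j};\vx)|+O(Dh^{-3/10}).
\]
Hence \eqref{eq:orth} gives $\sum_jH_j\ll D^2$. By \eqref{eq:scale} we get $H_0\ll D^2h^{-1/2}$, which proves \eqref{eq:ms}.\qed

\section{Uniform Bounds for the Ball}\label{sec:ball}
Assume $\rho=\rho(\va,\vb)>0$. Put $\vx=(\va,-\vb)$, $X=N^2/2$, $g=n_xa_{1/X}$ and $\lambda_\vn=\frac12\|\vn+\vb\|^2$. After increasing $N$ slightly, we may assume that no $\lambda_\vn$ equals $X$. Let
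\[
\Phi(t):=\Theta_G(gn_t;\vx)=X^{-k/4}\,\vartheta\big(x+\tfrac{t+i}X;\vx\big).
\]

\subsection{Dyadic Pieces}
The Fourier transform of $e^{2\pi u}\mathbf 1_{u<0}$ is $\frac i{2\pi(t+i)}$. So $\frac i{2\pi}\int\chi(t/T)\e{ut}\frac{\mathrm dt}{t+i}$ converges boundedly to this function for $u\neq0$, as $T\to\infty$. We use this with $u=\lambda_\vn/X-1$ and obtain
\[
X^{-k/4}|B_N|=\frac{e^{2\pi}}{2\pi}\lim_{T\to\infty}\Big|\int\Phi(t)\,\e{-t}\chi(t/T)\frac{\mathrm dt}{t+i}\Big| .
\]
Let $\psi(t)=\chi(t)-\chi(2t)$, and for $T=2,4,8,\dots$ define
\[
I_T:=\int\Phi(t)\,\e{-t}\psi(t/T)\frac{\mathrm dt}{t+i}.
\]
Since $\Phi\ll\rho^{-k/2}$, the bound \eqref{eq:ball} will follow from
\begin{equation}\label{eq:goal}
\sum_{T\le T_{\max}}|I_T|\ll\rho^{-k/2}\qquad\text{uniformly in }T_{\max}.
\end{equation}
The size of $I_T$ is controlled by
\[
P(T):=\min_{0\ne(v_1,v_2)\in\Z^2g}\max\{T|v_1|,|v_2|\}^2 .
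\]
Minkowski's theorem gives $P(T)\le T$. The next lemma is the standard non-divergence argument of Dani and Margulis, in dimension two.

\begin{lemma}\label{lem:nondiv}
Let $L,r>0$ and $P=P(T)$. The set of $t\in[-2T,2T]$ for which $\Z^2gn_ta_L$ has a non-zero vector of norm at most $r$ has measure $\ll Tr\max\{1,L/P\}^{1/2}$.
\end{lemma}
\begin{proof}
Let $r_0=\frac12\min\{1,P/L\}^{1/2}$. We may assume $r\le r_0/2$. For primitive $v\in\Z^2g$, let $\mathcal E_v(r)$ be the set of $t\in[-2T,2T]$ with $|v_1|L^{1/2}\le r$ and $|v_1t+v_2|L^{-1/2}\le r$. The lattice has covolume one, so the sets $\mathcal E_v(r_0)$ are disjoint for different $\pm v$.

If $\mathcal E_v(r)\ne\emptyset$, then $|v_2|\le\frac14P^{1/2}+2T|v_1|$, which forces $T|v_1|\ge\frac13P^{1/2}$. The set $\mathcal E_v(r)$ has length at most $2rL^{1/2}/|v_1|$. The set $\mathcal E_v(r_0)$ contains every point of $[-2T,2T]$ within distance $r_0L^{1/2}/(2|v_1|)\le T$ of $\mathcal E_v(r)$. Hence $|\mathcal E_v(r)|\le(4r/r_0)|\mathcal E_v(r_0)|$. Now sum over $\pm v$.
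\end{proof}

\begin{lemma}\label{lem:single}
Let $P=P(T)$. There is $\delta'=\delta'(k)>0$ such that
\[
|I_T|\ll\rho^{-k/2}\begin{cases}\min\{P/\rho^2,(\rho^2/P)^{1/4}\}&\text{if }P<2,\\ P^{-\delta'}&\text{if }P\ge2.\end{cases}
\]
\end{lemma}
\begin{proof}
Write $Y=Y(gn_t)$. Lemma \ref{lem:size} with $\eta=k+2$ gives
\[
|\Phi(t)|\ll\rho^{-k/2}\min\{(\rho^2Y)^{-1},(\rho^2Y)^{1/4}\}.
\]
The vector which realises $P$ shows that $Y\gg1/P$ on $[-2T,2T]$. By Lemma \ref{lem:nondiv} with $L=1$, the mean of $Y^{1/4}$ on this interval is $\ll\max\{1,1/P\}^{1/4}$. This proves the first case, and it gives
\begin{equation}\label{eq:A}
|I_T|\ll\rho^{-k/2+1/2}\qquad(P\ge2).
\end{equation}
Now let $P\ge2$ and $L=P^{1/2}$. In $I_T$ replace $\Phi(t)\e{-t}$ by its mean over $[t,t+L]$, with error $O(DL/T)=O(D/L)$. This mean has modulus $|\Theta_F(gn_t;\vx)|$, where $F=\frac1L\int_0^L\e{-t'}R(n_{t'})G\de t'$. It is always $O(D)$.

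By Lemma \ref{lem:nondiv} and lattice reduction, outside a set of $t$ of measure $O(TL^{-\delta})$ we can write $gn_ta_L=\gamma g_0$ with $\gamma\in\Gamma$ and $\|g_0\|\le L^\delta$. For such $t$, Theorem \ref{thm:inv} and Proposition \ref{prop:twist}, applied to $\gamma^{-1}*\vx\in\K_\rho$, bound the mean by $O(DL^{-\delta})$. Hence $|I_T|\ll\rho^{-k-1}P^{-\delta/2}$. The geometric mean of this bound and \eqref{eq:A}, with weights $\frac1{k+3}$ and $\frac{k+2}{k+3}$, gives the second case.
\end{proof}

\subsection{Nearly Closed Horocycles}
Lemma \ref{lem:single} does not yet imply \eqref{eq:goal}, because $P(T)$ can be constant over arbitrarily many dyadic scales. On such scales we expand $\Phi$ at a cusp, which leads to the following integral.

\begin{lemma}\label{lem:osc}
Let $\nu>0$, $T\ge2$ and $\mu\in\R$ with $|\mu|T\le2^{-9}$. Write $\zeta=t+i$ and $T_\nu=\min\{|\nu-1|^{-1},|\mu|^{-1/2}\}\in(0,\infty]$. Then
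\[
K_T(\nu):=\int(1+\mu\zeta)^{-k/2}\,\e{\frac{\nu\zeta}{1+\mu\zeta}-t}\psi(t/T)\frac{\mathrm dt}\zeta
\ll e^{-\nu}\Big(\min\Big\{\frac T{T_\nu},\frac{T_\nu}T\Big\}^{1/2}+\frac1T\Big).
\]
In particular, the sum of $|K_T(\nu)|$ over such dyadic $T$ is $O(e^{-\nu})$.
\end{lemma}
\begin{proof}
The integrand is $A(t)\e{\varphi(t)}\psi(t/T)/\zeta$, where
\[
\varphi(t)=\frac{\nu t}{1+\mu t}-t,\qquad A(t)=(1+\mu\zeta)^{-k/2}\exp\Big(\frac{-2\pi\nu}{(1+\mu t)(1+\mu\zeta)}\Big).
\]
For $|t|\le2T$ we have $A\ll e^{-4\nu}$ and $A'\ll|\mu|e^{-4\nu}$. Also $\varphi'$ is monotone, $|\varphi'-(\nu-1)|\le5\nu|\mu|T$, and $|\varphi''|\asymp\nu|\mu|$. Put $V=\max\{|\nu-1|T,|\mu|T^2\}$.

If $T\le T_\nu$, then $V\le T/T_\nu$ and $A(t)\e{\varphi(t)}=A(0)+O(e^{-\nu}V)$. Since $\psi$ is even, $\int\psi(t/T)\zeta^{-1}\de t\ll1/T$. The bound follows.

If $T>T_\nu$, then $V\ge T/T_\nu$. The supremum and total variation of $A\psi(t/T)/\zeta$ are $O(e^{-4\nu}/T)$. Suppose first that $|\nu-1|\ge10\nu|\mu|T$. Then $|\nu-1|\ge|\mu|T$, as one sees by treating $\nu\ge\frac1{10}$ and $\nu<\frac1{10}$ separately. So $V=|\nu-1|T$, and the first derivative test gives $O(e^{-4\nu}/V)$. In the opposite case $\nu\asymp1$ and $V\asymp|\mu|T^2$, and the second derivative test gives $O(V^{-1/2})$.
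\end{proof}

\begin{lemma}\label{lem:linear}
Let $\Lambda$ be a real linear form on $\R^n$ and let $B\ge2$. There are at most $n$ positive numbers such that every non-zero value $|\Lambda(\vm)|$, with $\vm\in\Z^n$ and $\|\vm\|\le B$, is within a factor $B^{O_n(1)}$ of one of them.
\end{lemma}
\begin{proof}
Among these vectors choose $\vm_1,\dots,\vm_n$ in turn, each minimising $|\Lambda|$ outside the span of its predecessors. Given $\vm\neq\mathbf 0$, let $i$ be least such that $\vm$ lies in the span of $\vm_1,\dots,\vm_i$. Minimality and Cramer's rule give $|\Lambda(\vm_i)|\le|\Lambda(\vm)|\le B^{O_n(1)}|\Lambda(\vm_i)|$.
\end{proof}

\subsection{Summation over Scales and Conclusions}
\begin{proof}[Proof of \eqref{eq:goal}]
Fix $j\in\Z$ and put $P=2^j$. Let $\mathcal T_j$ be the set of dyadic $T\le T_{\max}$ with $P\le P(T)<2P$, and suppose that it is non-empty. Let $T^*$ be its largest element, and let $v=(c,d)g$ be a primitive vector realising $P(T^*)$. Put $\mathcal T_j'=\{T\in\mathcal T_j:T\le2^{-10}T^*\}$, so that $|\mathcal T_j\setminus\mathcal T_j'|\le10$.

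If $T\in\mathcal T_j'$, then $T|v_1|\le2^{-9}P^{1/2}$. Since $P(T)\geq P$, this forces $P\le v_2^2<2P$. So $\mu:=v_1/v_2$ satisfies $|\mu|T\le2^{-9}$. Choose $\gamma\in\Gamma$ with bottom row $(c,d)$. For $\zeta=t+i$ we have $g\zeta=x+\zeta/X$ and
\[
X^{1/2}(c\,g\zeta+d)=v_2(1+\mu\zeta),\qquad\gamma g\zeta=\gamma g0+\frac\zeta{v_2^2(1+\mu\zeta)},\qquad\gamma g0\in\R .
\]
Let $\vw\in[0,1)^k$ represent $(\gamma*\vx)_2$, so that $\di\vw\ge\rho$. By \eqref{eq:hol},
\begin{equation}\label{eq:exp}
|I_T|\le P^{-k/4}\sum_{\vn\in\Z^k}|K_T(\nu_\vn)|,\qquad\nu_\vn:=\frac{\|\vn-\vw\|^2}{2v_2^2}\qquad(T\in\mathcal T_j').
\end{equation}
Neither $\mu$ nor $\nu_\vn$ depends on $T$.

\emph{Case $j\le0$.} By \eqref{eq:exp} and Lemma \ref{lem:osc}, the set $\mathcal T_j'$ contributes
\[
\ll P^{-k/4}\sum_\vn e^{-\nu_\vn}\ll P^{-k/4}e^{-\rho^2/(8P)}.
\]
By Lemma \ref{lem:single}, the other scales contribute $\ll\rho^{-k/2}\min\{P/\rho^2,(\rho^2/P)^{1/4}\}$. Both bounds sum over $j$ to $O(\rho^{-k/2})$.

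\emph{Case $j\ge1$.} The number $\nu_\vn-1$ is the value of a fixed linear form at $(\|\vn\|^2,\vn,1)\in\Z^{k+2}$. If $\nu_\vn\le P$, this vector has norm $O(P^2)$. By Lemma \ref{lem:linear}, the finite values $T_{\nu_\vn}$ with $\nu_\vn\le P$ all lie within a factor $P^{O(1)}$ of one of $O(1)$ numbers.

Call $T\in\mathcal T_j$ \emph{exceptional} if $T\notin\mathcal T_j'$, or $T\le P^k$, or $T$ is within a factor $P^{2k}$ of one of these values $T_{\nu_\vn}$. There are $O(j)$ exceptional scales. By Lemma \ref{lem:single} they contribute $O(j\rho^{-k/2}P^{-\delta'})$. Since $\sum_\vn e^{-\nu_\vn/2}\ll P^{k/2}$, Lemma \ref{lem:osc} and \eqref{eq:exp} show that the other scales contribute
\[
\ll P^{-k/4}\Big(P^{-k}\sum_{\nu_\vn\le P}e^{-\nu_\vn}+\sum_{\nu_\vn>P}e^{-\nu_\vn}\Big)\ll P^{-3k/4}.
\]
The sum over $j\ge1$ is again $O(\rho^{-k/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
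Proposition \ref{prop:class} shows that (i) and (ii) are equivalent. Under (ii) we have proved \eqref{eq:smooth} and \eqref{eq:ball}, which give (iii) and (iv). Proposition \ref{prop:lower} gives the lower bounds, and shows that (iii) and (iv) both fail when $\rho=0$.
\end{proof}

\section{Applications}\label{sec:cube}
\subsection{Sums over Intervals}
In this subsection $k=1$. We use the following classical estimate, which has no logarithm (see \cite{HL} and \cite[Theorem 6]{FJK}). If $\gcd(a,q)=1$ and $|y-a/q|\le q^{-2}$, then
\[
\sum_{n=1}^M\e{yn^2+\theta n}\ll Mq^{-1/2}+q^{1/2}\qquad\text{uniformly in }\theta\in\R .
\]
Suppose that $c\ge1$, $\gcd(c,d)=1$ and $|cx+d|\le1/c$. We claim that for every interval $J$ of integers
\begin{equation}\label{eq:HL}
\sum_{n\in J}E(n)\ll|J|\,c^{-1/2}+c^{1/2}.
\end{equation}
Indeed, choose coprime $a,q$ with $1\le q\le4c$ and $|qx/2-a|\le1/(4c)$. Either $2ca+dq=0$, so that $c\mid q$, or $1\le|2ca+dq|\le\frac12+q/c$. In both cases $q\asymp c$, and we apply the classical estimate with $y=x/2$.

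\begin{lemma}\label{lem:interval}
Let $N\ge1$ be real, $1\le c\le N$ and $\gcd(c,d)=1$. Suppose that $\Delta:=cx+d$ satisfies $|\Delta|\le1/N$, and put $t=\max\{c/N,N|\Delta|\}$. If $J$ is an interval of integers with $J+\beta\subset[-N,N]$, then
\[
\sum_{n\in J}E(n)\ll\frac{\sqrt{Nt}}{t+\di{\omega(c,d)}} .
\]
\end{lemma}
\begin{proof}
Write $\omega=\omega(c,d)$. By \eqref{eq:HL} the sum is $O(Nc^{-1/2})$. If $\Delta\ne0$, choose coprime $c',d'$ with $1\le c'\le2/|\Delta|$ and $|c'x+d'|\le|\Delta|/2$. Then $1\le|cd'-c'd|\le\frac12+c'|\Delta|$, so $c'\asymp1/|\Delta|$. Using $c'$ in \eqref{eq:HL}, we see that the sum is also $O(|\Delta|^{-1/2})$. It is therefore $O(\sqrt{N/t})$, which suffices if $\di\omega\le3t$.

If $\di\omega>3t$, we use the Kusmin--Landau argument with step $c$. We have $E(n+c)=E(n)\e{\varphi(n)}$, where $\varphi(n)=\omega+\Delta(n+\beta+c/2)$. On $J$ we have $\di{\varphi(n)}\ge\frac12\di\omega$. Write
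\[
E(n)=\frac{E(n+c)-E(n)}{\e{\varphi(n)}-1}.
\]
The factor $(\e\varphi-1)^{-1}=-\frac12-\frac i2\cot\pi\varphi$ has supremum and total variation $O(1/\di\omega)$ on $J$. Each partial sum of $E(n+c)-E(n)$ is a difference of two sums of length $c$, and is $O(\sqrt c)$ by \eqref{eq:HL}. Summation by parts gives $O(\sqrt c/\di\omega)$, and $c\le Nt$.
\end{proof}

\subsection{Sums over Boxes}
\begin{proof}[Proof of Theorem \ref{thm:cube}]
By Proposition \ref{prop:class}, the stated condition means that $\rho_*>0$.

\emph{Sufficiency.} A sum over a box is a product of $k$ sums over intervals. Apply Lemma \ref{lem:interval} to each factor, with $N+\|\vb\|$ in place of $N$ and with one pair $(c,d)$ given by Dirichlet's theorem. Call an index $i$ small if $\di{\omega_i(c,d)}<\rho_*/\sqrt k$. By the definition of $\rho_*$, at most $k/2$ indices are small. The quantity $\sqrt t/(t+\di{\omega_i})$ is at most $t^{-1/2}$ for a small index. For the others it is $\ll\min\{\sqrt t/\rho_*,\rho_*^{-1/2}\}$. Pair each small index with a different index which is not small. The product of the $k$ quantities is then seen to be $\ll\rho_*^{-k/2}$.

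\emph{Necessity.} Let $\rho_*=0$. By compactness there is $\vo^0\in\Omega$ such that $I=\{i:\omega_i^0=0\}$ has $|I|>k/2$. Let $r=\min_{i\notin I}\di{\omega_i^0}$, with $r=1$ if $|I|=k$. Let $\varepsilon>0$ be a small absolute constant, and choose an arbitrarily large integer $\ell$ with $\di{\ell\vo^0}<\varepsilon r$. Apply Lemma \ref{lem:rec} to the neighbourhood of $\vo^0$ defined by
\begin{equation}\label{eq:U}
\di{\ell\vo}<\varepsilon r,\qquad\di{\omega_i}<\varepsilon/\ell\ \ (i\in I),\qquad\di{\omega_i}>r/2\ \ (i\notin I).
\end{equation}
We obtain fixed $a\ge1$ and $b$, and pairs $(c,d)$ with $c\to\infty$. Put $\vo=\vo(c,d)$ and
\[
x=-\frac dc=-\frac ba-\frac1{ac}.
\]
Write $S^{(i)}_N=S_N(x;\alpha_i,\beta_i)$, and let $E_i(n)$ be its summand.

Let $\lambda_i\in[0,1)$ represent $\omega_i(a,b)$. Fix $\lambda$ with $\max_i\lambda_i<\lambda<1$, and let $N_0=\lfloor\lambda c\rfloor$. We first show that, for large $c$,
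\begin{equation}\label{eq:N0}
|S_{N_0}^{(i)}|\ge\tfrac14\sqrt c\qquad(1\le i\le k).
\end{equation}
By Lemma \ref{lem:gauss} at the point $-b/a$, and with $t_i=c\lambda_i-\beta_i$,
\[
E_i(n)=a^{-1/2}\sum_{j=0}^{a-1}\epsilon_j\,\e{\frac{jn}a-\frac{(n-t_i)^2}{2ac}},\qquad|\epsilon_j|=1 .
\]
On $[0,N_0]$ we have $|n-t_i|/c\le\lambda+o(1)$. For $j\ne0$ the derivative of the phase stays away from $\Z$, so the sum over $n$ is $O_{a,\lambda}(1)$ by the Kusmin--Landau inequality. For $j=0$ the derivative is monotone and at most $\lambda+o(1)$ in modulus. So the sum equals the corresponding integral up to $O_\lambda(1)$ \cite[Lemma 4.8]{T}. This Fresnel integral has modulus $(1+o(1))\sqrt{ac}$ if $\lambda_i>0$, and $(\frac12+o(1))\sqrt{ac}$ if $\lambda_i=0$. This proves \eqref{eq:N0}.

Now let $N=\ell c+N_0$. Since $E_i(n+c)=\e{\omega_i}E_i(n)$,
\begin{equation}\label{eq:period}
S_N^{(i)}=S_c^{(i)}\sum_{j=0}^{\ell-1}\e{j\omega_i}+\e{\ell\omega_i}S_{N_0}^{(i)}.
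\end{equation}
By \eqref{eq:HL}, every sum of length at most $c$ is $O(\sqrt c)$. If $i\notin I$, the geometric sum is $O(\varepsilon)$ by \eqref{eq:U}, so \eqref{eq:N0} gives $|S_N^{(i)}|\gg\sqrt c$.

If $i\in I$, take the representative of $\omega_i$ nearest to $0$. Lemma \ref{lem:gauss} shows that $\sum_{n=1}^cE_i(n)\e{-\omega_in/c}$ has modulus $\sqrt c$. Summation by parts then gives
\begin{equation}\label{eq:Sc}
|S_c^{(i)}|=(1+O(\di{\omega_i}))\sqrt c .
\end{equation}
The geometric sum has modulus at least $\ell/2$, so $|S_N^{(i)}|\gg\ell\sqrt c$ for large $\ell$. Altogether $N^{-k/2}\prod_i|S_N^{(i)}|\gg\ell^{|I|-k/2}$, and this is unbounded.
\end{proof}

\subsection{The Classical Sum $S_N$}
\begin{proof}[Proof of Corollary \ref{cor:one}]
For $k=1$ the group in the definition of a cuspidal pair is cyclic, so (II) cannot hold. Condition (I) says that $v\alpha\equiv v\beta\equiv\frac12\pmod1$ for some odd $v$. This gives exactly the stated pairs.

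For these pairs, \eqref{eq:pi} reads $\omega(c,d)=\frac12+(ca'-db')/m$, where $a'=\frac{a+m}2$, $b'=\frac{b+m}2$ and $\gcd(a',b',m)=1$. A unimodular change of $(c,d)$ turns $ca'-db'$ into $\gcd(a',b')\,c$. So it takes every value modulo $m$ on coprime pairs, and $\rho=\frac1{2m}$. Theorem \ref{thm:cube} now gives the equivalence and the upper bound.

For the lower bound, Lemma \ref{lem:rec} provides arbitrarily large $c$ with $\di{\omega(c,d)}=\frac1{2m}$. Take $x=-d/c$ and $N=mc$. If $m$ is large, the computations \eqref{eq:period} (with $\ell=m$, $N_0=0$) and \eqref{eq:Sc} give $|S_N|\gg m\sqrt c=\sqrt{mN}$. If $m$ is bounded we use \eqref{eq:N0}, whose proof applies to every pair.
\end{proof}

\end{document}
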